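\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[A short proof of universality in dimension $1$]{A short proof of
universality for one-dimensional kinetically constrained lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a kinetically constrained lattice gas, a particle can jump only when
there are enough vacancies around it. Shapira recently proved that in one
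dimension two values of the jump rate decide whether the model is ergodic at
all densities, at none, or has a phase transition. We give a short proof of
this classification. It rests on one change of variables, which gives
ergodicity when applied to the particles and non-ergodicity when applied to
the vacancies. We also obtain a short proof that the diffusion coefficient
is positive at low density.
\end{abstract}

\maketitle

\section{Introduction}

Kinetically constrained lattice gases (KCLGs) are exclusion processes in
which jumps are forbidden when their surroundings are too crowded. They come
from the physics of glasses \cite{KA}, as do their non-conservative
relatives, for which there is a detailed universality theory \cite{HT}.

The first question about such a model is whether it is ergodic at a given
density. Models with a mobile cluster of vacancies, called
\emph{noncooperative}, always are \cite{BT,ShaNC}. In one dimension Shapira
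\cite{Sha} gave the complete answer: a KCLG is noncooperative, \emph{blocked}
or \emph{one-sided}, and its critical vacancy density is accordingly $0$,
$1$, or in between.

Most of the work concerns one-sided models, which \cite{Sha} places between
two auxiliary processes. The East-and model is shown to be ergodic at low
density by a pigeonhole lemma, a maximization of the center of mass over a
communicating class, and the unwinding of the resulting path. The East-or
model is shown to be non-ergodic at high density by a family of invariant
events in finite volume and the escape probability of a random walk. Up to
symmetry, the East-or model also appears in the physics literature
\cite{BLS}. There, Wang and Yang \cite{WY} found its threshold from the most
spread out configuration of a communicating class, and Aditya \cite{Adi}
used such configurations to label the classes.

Here we work directly with the given model, of range $r$, and get both bounds
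from one sequence. List the positions $x_0<x_1<\cdots$ of either the
particles or the vacancies, and put $u_i=x_i-(r+1)i$. This is the classical
change of variables for hard rods \cite{Ton}. In a one-sided model, suitably
oriented,
\begin{center}
\emph{a particle with $u_i<u_{i+1}$ can jump, and a vacancy with
$u_i<u_{i+1}$ cannot.}
\end{center}
If the listed species has density below $1/(r+1)$, then $u_i\to\infty$. For
particles this gives ergodicity by a single sweep. For vacancies it shows
that the one at the last minimum of $u$ never moves. The other two classes
follow from the same rules and their mirror images.

Section \ref{sec:setting} states the results. Section \ref{sec:levels}
contains the two lemmas from which the classification is deduced in Section
\ref{sec:proof}. Section \ref{sec:D}, which is not needed for the
classification, treats the diffusion coefficient. Section \ref{sec:remark}
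records what the argument owes to \cite{Sha}.

\section{Setting and main results}\label{sec:setting}

A configuration is an element $\eta$ of $\{0,1\}^{\Z}$, with $1$ for a
particle and $0$ for a vacancy. We write $\eta^{x,y}$ for $\eta$ with the
values at $x$ and $y$ swapped, and $\bone_A$ for the indicator of $A$. Under
$\mu_q$ the sites are independent, each empty with probability $q\in(0,1)$.

\begin{defn}\label{def:kclg}
A \emph{KCLG} passes from $\eta$ to $\eta^{x,x+1}$ at a rate
$c(x,x+1,\eta)\ge0$ which is
\begin{enumerate}
\item translation invariant;
\item reversible: $c(x,x+1,\eta)=c(x,x+1,\eta^{x,x+1})$;
\item of finite range: for some integer $r\ge1$, it is determined by the
values of $\eta$ on $[x-r,x+1+r]$;
\item non-increasing in $\eta$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{jump} swaps a particle with a neighboring vacancy, and we say that
each of the two jumps. It is \emph{legal} if its rate is nonzero. We write
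$\eta\conn\eta'$ if finitely many legal jumps lead from $\eta$ to $\eta'$.
By reversibility this is an equivalence relation.
\end{defn}

\begin{defn}
The model is \emph{ergodic} at $q$ if $\eta\conn\eta^{0,1}$ for
$\mu_q$-almost every $\eta$. The infimum of such $q$ is denoted $q_c$, with
$\inf\emptyset=1$.
\end{defn}

The class of a model depends on whether an empty half-line to the east, or
to the west, suffices for a jump:
\[
\text{(E)}\quad c(-1,0,\bone_{(-\infty,-1]})\ne0,
\qquad\qquad
\text{(W)}\quad c(-1,0,\bone_{[0,\infty)})\ne0.
\]
Reflecting the lattice interchanges (E) and (W).

\begin{thm}[{\cite[Theorem 2.4]{Sha}}]\label{thm:main}
Consider a KCLG on $\Z$.
\begin{enumerate}
\item If both \textup{(E)} and \textup{(W)} hold, the model is
noncooperative and is ergodic at every $q$. Thus $q_c=0$.
\item If neither holds (the \emph{blocked} case), it is ergodic at no $q$.
Thus $q_c=1$.
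\item If exactly one holds (the \emph{one-sided} case), it is ergodic at
every $q>\frac r{r+1}$ and at no $q<\frac1{r+1}$. Thus $0<q_c<1$.
\end{enumerate}
\end{thm}

Here \emph{noncooperative} means that there is a \emph{mobile cluster}: a
finite block of vacancies which legal jumps can shift in either direction,
whatever the rest of the configuration.

\begin{thm}[{\cite[Theorem 2.5]{Sha}}, with an explicit threshold]\label{thm:D}
A one-sided KCLG has a positive diffusion coefficient whenever
$q>1-8^{-(r+1)}$.
\end{thm}

\section{Levels of particles and vacancies}\label{sec:levels}

Apart from reversibility, we need only the following about the constraint.
``Followed by'' always refers to the sites immediately to the right.

\begin{observation}\label{obs}\leavevmode
\begin{enumerate}
\item[(a)] If (E) holds, a particle followed by $r+1$ vacancies can legally
jump to the right.
\item[(b)] If (W) fails, a vacancy followed by $r+1$ particles has no legal
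jump.
\end{enumerate}
\end{observation}

\begin{proof}
Translate the jump in question to the edge $(-1,0)$, so that only the sites
of $[-r-1,r]$ matter. On these sites $\eta\le\bone_{(-\infty,-1]}$ in case
(a), while in case (b) one of $\eta$ and $\eta^{-1,0}$ is at least
$\bone_{[0,\infty)}$. Apply monotonicity and reversibility.
\end{proof}

Let $x_0<x_1<\cdots$ be the positions of consecutive particles, or of
consecutive vacancies. Jumps preserve the order within each species, so each
of them keeps its label as it moves. Define the \emph{level} of number $i$ by
\[
u_i=x_i-(r+1)i .
\]
Then $u_i<u_{i+1}$ says exactly that number $i$ is followed by $r+1$ sites
of the other species, which is the hypothesis of Observation \ref{obs}.

\subsection{Particles}

\begin{lem}\label{lem:particles}
Assume \textup{(E)}, and let $x_0<x_1<\cdots$ be consecutive particles of
$\eta$. If $u_n>u_0$ for some $n\ge1$, then $\eta\conn\eta^{x_0,x_0+1}$.
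\end{lem}

\begin{proof}
We may assume that $x_0+1$ is empty. Take the first such $n$ and let
$h=u_0+1$. In both $\eta$ and $\eta^{x_0,x_0+1}$, particles $0,\dots,n-1$
have level at most $h$ and particle $n$ has level at least $h$. Move particle
$n-1$ to the right until its level is $h$, then particle $n-2$, and so on
down to particle $0$. Each jump is made with $u_i<h\le u_{i+1}$, so it is
legal by (a). Starting from either configuration, we arrive at the same one.
\end{proof}

\subsection{Vacancies}

\begin{lem}\label{lem:vacancies}
Assume that \textup{(W)} fails, and let $x_0<x_1<\cdots$ be consecutive
vacancies of $\eta$. If $u_n>u_0$ for all $n\ge1$, then
$\eta\nconn\eta^{x_0,x_0+1}$.
\end{lem}

\begin{proof}
Legal jumps preserve the hypothesis. Indeed, vacancy $0$ cannot jump, by (b),
and vacancies to its left do not affect the levels. If vacancy $i\ge1$ jumps,
it can also jump back, so by (b) its new level satisfies
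$u_i\ge u_{i+1}>u_0$. Hence the site $x_0$ stays empty forever. But it is
filled in $\eta^{x_0,x_0+1}$, since $u_0<u_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By translation invariance, in an ergodic model almost surely
$\eta\conn\eta^{x,x+1}$ for all $x$ at once. To disprove ergodicity it
therefore suffices to find, almost surely, one edge where this fails. We
write pieces of a configuration as words. Almost surely, every finite word
occurs in $[2,\infty)$.

\subsection{Part 1}

By Observation \ref{obs}(a) and its mirror image, each used $r$ times,
\[
1\,0^{2r}\;\conn\;0^r\,1\,0^r\;\conn\;0^{2r}\,1
\]
in any surroundings. So the block $0^{2r}$ commutes with $1$, and trivially
with $0$: it is a mobile cluster. Almost surely $\eta$, read from the origin,
begins with $ab\,w\,0^{2r}$ for some letters $a,b$ and some word $w$. Using
(a) for the middle step,
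\[
ab\,w\,0^{2r}\;\conn\;ab\,0^{2r}w\;\conn\;ba\,0^{2r}w\;\conn\;ba\,w\,0^{2r}.
\]
Hence $\eta\conn\eta^{0,1}$.\qed

\subsection{Part 2}

Almost surely $\eta$ contains the word $0\,1^{r+1}\,0$. By Observation
\ref{obs}(b) and its mirror image, neither of its vacancies can jump. So the
word never changes, and its first two letters cannot be swapped.\qed

\subsection{Part 3}

After a reflection, (E) holds and (W) fails.

Let $q>\frac r{r+1}$. Since $\eta$ and $\eta^{0,1}$ have the same law, it
suffices to treat the case $\eta(0)=1$, $\eta(1)=0$. List the particles in
$[0,\infty)$. By the law of large numbers, almost surely
$u_n/n\to\frac1{1-q}-(r+1)>0$, so Lemma \ref{lem:particles} gives
$\eta\conn\eta^{0,1}$.

Let $q<\frac1{r+1}$, and list the vacancies in $[0,\infty)$. Now almost
surely $u_n/n\to\frac1q-(r+1)>0$, so there is a last index $j$ at which $u$
is minimal. Lemma \ref{lem:vacancies}, applied to $x_j<x_{j+1}<\cdots$, gives
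$\eta\nconn\eta^{x_j,x_j+1}$.\qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Assume by reflection that (E) holds, fix $q>1-8^{-(r+1)}$, and write
$\mu=\mu_q$.

\subsection{Preliminaries}

Let $\tau_z$ denote translation by $z$. For a local function $f$, put
\[
g_x(\eta)=\eta(x)-\eta(x+1)
+\sum_{z\in\Z}\bigl(f(\tau_z(\eta^{x,x+1}))-f(\tau_z\eta)\bigr).
\]
The diffusion coefficient is given by the variational form of the Green--Kubo
formula \cite[Proposition II.2.2]{Spo}:
\[
D=\frac1{2q(1-q)}\inf_{f\text{ local}}\mathcal E(f),
\qquad \mathcal E(f)=\mu\bigl[c(0,1,\eta)\,g_0(\eta)^2\bigr].
\]

Fix $f$. We use two standard facts. First, for large $N$, $g_x$ is the
increment of $\sum_{|z|\le N}(z\eta(z)+f(\tau_z\eta))$ under the swap of $x$
and $x+1$. So $g_0(\eta)$ is the sum of these increments along any path from
$\eta$ to $\eta^{0,1}$. Second, for $A=\{\eta(0)=1,\ \eta(1)=0\}$, the change
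of variables $\eta\mapsto\eta^{0,1}$ gives
\begin{equation}\label{eq:mean}
\mu[\bone_A\,g_0]=q(1-q)+\sum_{z\in\Z}\cov\bigl(\eta(1)-\eta(0),f\circ\tau_z\bigr)
=q(1-q),
\end{equation}
because the finite sum $\sum_z\cov(\eta(x),f\circ\tau_z)$ does not depend
on $x$.

\subsection{The path estimate}

List the particles in $[0,\infty)$, and let $A_n\subset A$ be the event that
$n$ is the first index with $u_n>u_0=0$. As $q>\frac r{r+1}$, these events
partition $A$ up to a null set. Put $L=(r+1)n$ and $I=[0,L-1]$, and let $B_n$
be the event that $I$ holds exactly $n$ particles. Then
$\mu(B_n)\le2^L(1-q)^n$.

For $\eta\in A_n$, the proof of Lemma \ref{lem:particles} joins $\eta$ to
$\eta^{0,1}$ by legal jumps inside $I$, and this path stays in $B_n$. After
erasing its loops we get
\[
|g_0(\eta)|\le\sum_{\xi}\sum_{x\in I}|g_x(\xi)|\,\bone_{\{c(x,x+1,\xi)\ne0\}},
\]
where $\xi$ runs over the configurations in $B_n$ that agree with $\eta$
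outside $I$. There are at most $2^L$ of them, and given the configuration
outside $I$ they are equally likely. Let $c_*$ be the smallest nonzero rate.
Integrating and using the Cauchy--Schwarz inequality,
\[
\mu[\bone_{A_n}|g_0|]
\le2^L\sum_{x\in I}\mu\bigl[\bone_{B_n}|g_x|\,\bone_{\{c(x,x+1,\cdot)\ne0\}}\bigr]
\le L\,2^L\sqrt{\mu(B_n)\,\mathcal E(f)/c_*}.
\]
Summing over $n$ and using \eqref{eq:mean},
\[
q(1-q)\le\sqrt{\mathcal E(f)/c_*}\;\sum_{n\ge1}(r+1)n\,\bigl(8^{r+1}(1-q)\bigr)^{n/2}.
\]
The series converges and does not depend on $f$, so $D>0$.\qed

\section{Remark on the relation to the original proof}\label{sec:remark}

Both theorems, and the bounds $\frac1{r+1}\le q_c\le\frac r{r+1}$, are due to
Shapira. Part 1 is the mobile cluster argument of Bertini and Toninelli
\cite{BT}, and Part 2 uses the frozen block of \cite[Section 5.2]{Sha}. We
have only shortened these.

The main simplification is in Part 3. Pushing particles to the right is
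already the idea of \cite[Lemmas 4.2 and 4.3]{Sha}. The levels tell us in
advance where each particle should stop, and they send $\eta$ and
$\eta^{0,1}$ to the same place. This removes the pigeonhole lemma, the
extremal configuration and the unwinding. The hypothesis of Lemma
\ref{lem:vacancies} is a labelled form of the invariant event in
\cite[Lemma 3.5]{Sha}. In terms of levels its invariance is immediate from
reversibility, and choosing the last minimum makes both the finite volume
dynamics and the escape probability unnecessary. In Section \ref{sec:D}, a
standard path estimate (compare \cite{ShaNC}) replaces the test flow and the
Thomson principle of \cite{ShaT} used in \cite{Sha}.

Finally, \cite[Corollaries 3.4 and 4.6]{Sha} show that the East-or and
East-and models attain the two bounds on $q_c$. This is not part of Theorem
\ref{thm:main}, and we have neither used nor reproved it.

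\begin{thebibliography}{99}

\bibitem{Adi}
S.~Aditya.
Diagnostics of Hilbert space fragmentation, freezing transition, and its
effects in the family of quantum East models involving varying range of
constraints.
arXiv:2503.09452, 2025.

\bibitem{BT}
L.~Bertini and C.~Toninelli.
Exclusion processes with degenerate rates: convergence to equilibrium and
tagged particle.
\emph{J. Stat. Phys.}, 117:549--580, 2004.

\bibitem{BLS}
P.~Brighi, M.~Ljubotina, and M.~Serbyn.
Hilbert space fragmentation and slow dynamics in particle-conserving quantum
East models.
\emph{SciPost Phys.}, 15:093, 2023.

\bibitem{HT}
I.~Hartarsky and C.~Toninelli.
\emph{Kinetically constrained models}.
SpringerBriefs in Mathematical Physics 53. arXiv:2412.13634.

\bibitem{KA}
W.~Kob and H.~C. Andersen.
Kinetic lattice-gas model of cage effects in high-density liquids and a test
of mode-coupling theory of the ideal-glass transition.
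\emph{Phys. Rev. E}, 48:4364--4377, 1993.

\bibitem{ShaNC}
A.~Shapira.
Noncooperative models of kinetically constrained lattice gases.
arXiv:2301.13559, 2023.

\bibitem{ShaT}
A.~Shapira.
A Thomson-type variational principle for diffusion coefficients.
arXiv:2606.04636, 2026.

\bibitem{Sha}
A.~Shapira.
Universality in dimension $1$ of kinetically constrained lattice gases.
arXiv:2608.13208, 2026.

\bibitem{Spo}
H.~Spohn.
\emph{Large scale dynamics of interacting particles}.
Springer, 1991.

\bibitem{Ton}
L.~Tonks.
The complete equation of state of one, two and three-dimensional gases of
hard elastic spheres.
\emph{Phys. Rev.}, 50:955--963, 1936.

\bibitem{WY}
C.~Wang and Z.-C. Yang.
Freezing transition in particle-conserving East model.
arXiv:2307.01993, 2023.

\end{thebibliography}

\end{document}
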